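\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Sums of square roots by interpolation]
{Sums of square roots modulo $1$ by Hermite interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyer (2024) proved that a sum of $k$ square roots of integers in $[1,n]$ can lie within $O(n^{-k/2})$ of an integer without being one. We give a short proof in which the integers are given by a closed formula. It needs only Rolle's theorem and a geometric series, and it yields the stronger estimate
\[
0<\left\|\sum_{j=1}^k\sqrt{a_j}\right\|=O\big(n^{-(4k-1)/6}\big).
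\]
We also give a short proof of Iyer's companion theorem on approximating an arbitrary real number modulo $1$. All constants are effective.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Write $\|x\|$ for the distance from $x\in\R$ to the nearest integer. Using exponential sums, Steinerberger \cite{Steinerberger} found, for each fixed $k$, integers $1\le a_1,\dots,a_k\le n$ with
\[
0<\left\|\sum_{j=1}^k\sqrt{a_j}\right\|=O\big(n^{-ck^{1/3}}\big),
\]
where $c>0$ is absolute. Iyer \cite[Theorem 1.1]{Iyer} raised the exponent to $k/2$. We give a simpler proof of Iyer's theorem, which also increases the exponent by $(k-1)/6$.

\begin{thm}\label{main0}
Let $k\in\N$. There is an effective constant $C_k>0$ such that, for each integer $n\ge2$, some integers $1\le a_1,\dots,a_k\le n$ satisfy
\[
0<\left\|\sum_{j=1}^k\sqrt{a_j}\right\|\le C_k\, n^{-(4k-1)/6}\le C_k\, n^{-k/2}.
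\]
\end{thm}

The value $n=1$ has to be excluded, here and in \cite{Iyer}, because the sum is then an integer.

Finite differences of $\sqrt t$ are very small, as Qian and Wang \cite{Qian} exploited, but their coefficients alternate in sign. The difficulty is to obtain such cancellation with positive coefficients. Iyer moves the signs under the radicals, using the functions $\sqrt{(m+j)^2\pm1/v}$. The cancellation is then only approximate. It is restored by an induction on pairs of asymptotic expansions whose higher coefficients are kept within a given tolerance.

We instead take a single divided difference of $t^{3/2}$ at $k+1$ double nodes. If the gaps between the nodes grow like powers of $3$, all terms except the first have the same sign. We make the first node a perfect square, so that the exceptional term vanishes modulo $1$. No asymptotic expansion, perturbation parameter or inductive construction is needed.

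We also reprove Iyer's result for arbitrary targets \cite[Theorem 1.2]{Iyer}.

\begin{thm}[Iyer]\label{main}
Let $k\in\N$ and $\gamma_k=2^{\lfloor\log_2(k+1)\rfloor-1}-1/2$, so that $\gamma_k\ge(k-1)/4$. There is an effective constant $D_k>0$ such that, for all $\alpha\in\R$ and $n\in\N$, some integers $1\le b_1,\dots,b_k\le n$ satisfy
\[
\left\|\sum_{j=1}^k\sqrt{b_j}-\alpha\right\|\le D_k\, n^{-\gamma_k}.
\]
\end{thm}

Here we keep Iyer's multiquadratic field and pigeonhole step. One rounding of coordinates then replaces the Galois theory, the lower bound from norms and the greedy algorithm over dyadic scales. The proofs of the two theorems are independent.

Dubickas \cite[Theorem 3]{Dubickas} obtained the exponent $1+(k-2)/d$ for the analogue of Theorem \ref{main0} with $d$-th roots, which is again $k/2$ when $d=2$. (We take this statement from \cite{Iyer2} and have not examined its proof.) For $k=2,3,4$, special identities give the exponent $k-1/2$, which is better than ours. They are due, respectively, to Angluin and Eisenstat, to Marshall (see \cite{Steinerberger} for both), and to Korsky \cite{Korsky}. For $k\ge6$, the exponent in Theorem \ref{main0} exceeds all those known to us. Concerning Theorem \ref{main}, Iyer \cite{Iyer2} extended the original argument to higher roots. Korsky \cite{Korsky} reached the exponent $k/2-\varepsilon$ for every $k$, with an ineffective constant, by the Subspace Theorem and transference.

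\section{Notation}
\begin{itemize}
\item $\N$ is the set of positive integers, and $k\in\N$ is fixed throughout.
\item $\lfloor x\rfloor$ is the floor of $x$, and $|\mathbf u|$ is the maximum norm of a vector $\mathbf u$.
\item Both $U\ll V$ and $U=O(V)$ mean that $|U|\le cV$ for an effective constant $c$ depending only on $k$.
\end{itemize}

\section{Proof of Theorem \ref{main0}}
Given real nodes $t_0<\dots<t_k$, put
\[
q_j=\prod_{i\ne j}(t_j-t_i),\qquad s_j=\sum_{i\ne j}\frac1{t_j-t_i}\qquad(0\le j\le k).
\]
We use the classical mean value formula for Hermite interpolation, whose proof we include.

\begin{lem}\label{Hermite}
If $f:[t_0,t_k]\to\R$ is smooth, then for some $\xi\in[t_0,t_k]$ we have
\begin{equation}\label{mean}
\sum_{j=0}^k\frac{f'(t_j)-2s_jf(t_j)}{q_j^2}=\frac{f^{(2k+1)}(\xi)}{(2k+1)!}.
\end{equation}
\end{lem}

\begin{proof}
The polynomial $E_j(t)=q_j^{-2}\prod_{i\ne j}(t-t_i)^2$ has value $1$ and derivative $2s_j$ at $t_j$, and a double zero at every other node. Hence
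\[
H(t)=\sum_{j=0}^k\Big(f(t_j)+\big(f'(t_j)-2s_jf(t_j)\big)(t-t_j)\Big)E_j(t)
\]
has the same value and derivative as $f$ at all $k+1$ nodes. Thus $f-H$ has at least $2k+2$ zeros counted with multiplicity, and Rolle's theorem gives $\xi$ with $f^{(2k+1)}(\xi)=H^{(2k+1)}(\xi)$. Finally, $H$ has degree at most $2k+1$, and its coefficient of $t^{2k+1}$ is the left side of \eqref{mean}.
\end{proof}

To prove the theorem, let $m\in\N$ and choose the nodes
\[
t_j=m^2+3^j-1\qquad(0\le j\le k).
\]
The numbers $q_j$ and $s_j$ are rational and do not depend on $m$. Let $L\in\N$ be the least common denominator of all the numbers $4s_j/q_j^2$ and $3/q_j^2$, and define the integers
\[
c_j=\frac{L(4s_jt_j-3)}{q_j^2},\qquad a_j=c_j^2t_j.
\]

We first check that $c_1,\dots,c_k$ are positive. Let $j\ge1$. Among the positive terms of $s_j$, keep only the one with $i=j-1$. This gives
\[
3^js_j\ \ge\ \frac32-\sum_{h=1}^{k-j}\frac1{3^h-1}\ >\ \frac32-\sum_{h=1}^\infty\frac1{2\cdot3^{h-1}}\ =\ \frac34.
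\]
Since $t_j\ge3^j$, we have $c_j>0$, and so $c_j\sqrt{t_j}=\sqrt{a_j}$.

Now apply Lemma \ref{Hermite} to $f(t)=t^{3/2}$ and multiply by $-2L$. The $j$-th term of \eqref{mean} becomes $c_j\sqrt{t_j}$. As $t_0=m^2$, we obtain
\begin{equation}\label{key}
c_0m+\sum_{j=1}^k\sqrt{a_j}=-2L\binom{3/2}{2k+1}\xi^{1/2-2k}
\qquad\text{for some }\xi\ge m^2.
\end{equation}
Here $c_0m$ is an integer, while the right side is nonzero and is $O(m^{1-4k})$. Once $m$ exceeds an effective bound, the right side has absolute value less than $1/2$, and therefore
\[
0<\left\|\sum_{j=1}^k\sqrt{a_j}\right\|\ll m^{1-4k}.
\]

Since $c_j,t_j\ll m^2$, we have $1\le a_1,\dots,a_k\le Am^6$ for an effective $A=A(k)$. Taking $m=\lfloor(n/A)^{1/6}\rfloor$ proves the theorem for all $n$ above an effective bound. For the remaining $n\ge2$, take $a_1=2$ and all other $a_j=1$, and enlarge $C_k$. \qed

\begin{rem}
For $k=2$ we have $L=13824$, and \eqref{key} says that
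\begin{multline*}
32(4m^2-1)\sqrt{m^2+2}+(7m^2+38)\sqrt{m^2+8}\\
=27m(5m^2+6)+324\,\xi^{-7/2}
\end{multline*}
for some $\xi\in[m^2,m^2+8]$.
\end{rem}

\section{Proof of Theorem \ref{main}}\label{second}
This section uses some further notation.
\begin{itemize}
\item $\tau=\lfloor\log_2(k+1)\rfloor$ and $r=2^\tau-1$, so that $1\le r\le k$ and $\gamma_k=r/2$.
\item $1=d_0<d_1<\dots<d_r$ are the positive divisors of the product of the first $\tau$ primes.
\item $\Lambda(\mathbf u)=\sum_{i=0}^ru_i\sqrt{d_i}$ for $\mathbf u=(u_0,\dots,u_r)\in\R^{r+1}$.
\end{itemize}
As in \cite{Iyer}, we quote a classical fact from Besicovitch \cite{Besico}.

\begin{lem}\label{Independent}
The numbers $\sqrt{d_0},\dots,\sqrt{d_r}$ are linearly independent over $\Q$.
\end{lem}

Let $N\in\N$. Among the $(N+1)^r$ sums $\sum_{i=1}^ru_i\sqrt{d_i}$ with integers $0\le u_i\le N$, two have fractional parts at most $N^{-r}$ apart. Subtracting these fractional parts gives a number $w=\Lambda(\mathbf h)$ with
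\[
\mathbf h\in\Z^{r+1}\setminus\{\mathbf 0\},\qquad|\mathbf h|\ll N,\qquad|w|\le N^{-r}.
\]
By Lemma \ref{Independent}, $w\ne0$. Each product $\sqrt{d_i}\sqrt{d_j}$ is an integer multiple of some $\sqrt{d_l}$, so for $0\le i\le r$ we can write
\[
w\sqrt{d_i}=\Lambda(\mathbf v_i),\qquad\mathbf v_i\in\Z^{r+1},\qquad|\mathbf v_i|\ll N.
\]
The numbers $w\sqrt{d_i}$ are linearly independent over $\Q$, and hence so are the integer vectors $\mathbf v_0,\dots,\mathbf v_r$. They therefore form a basis of $\R^{r+1}$.

Put $B=1+\sum_{i=0}^r|\mathbf v_i|\ll N$. Choose $u_0\in\R$ so that the vector $\mathbf u=(u_0,B,\dots,B)$ satisfies $\Lambda(\mathbf u)=\alpha$. Expand $\mathbf u$ in our basis and round down:
\[
\mathbf u=\sum_{i=0}^r\lambda_i\mathbf v_i,\qquad
\mathbf z=\sum_{i=0}^r\lfloor\lambda_i\rfloor\mathbf v_i\in\Z^{r+1}.
\]
Then $|\mathbf z-\mathbf u|\le B-1$, so $1\le z_j\le2B$ for $1\le j\le r$. Moreover,
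\[
|\Lambda(\mathbf z)-\alpha|\le\sum_{i=0}^r|\Lambda(\mathbf v_i)|=|w|\sum_{i=0}^r\sqrt{d_i}\ll N^{-r}.
\]

Set $b_j=z_j^2d_j$ for $1\le j\le r$, and $b_j=1$ for $r<j\le k$. The sum $\sum_{j=1}^k\sqrt{b_j}$ differs from $\Lambda(\mathbf z)$ by an integer, and $1\le b_j\le KN^2$ for an effective $K=K(k)$. For $n\ge K$, the choice $N=\lfloor\sqrt{n/K}\rfloor$ gives $b_j\le n$ and
\[
\left\|\sum_{j=1}^k\sqrt{b_j}-\alpha\right\|\ll N^{-r}\ll n^{-\gamma_k}.
\]
For $n<K$, take all $b_j=1$ and enlarge $D_k$. \qed

\section{Acknowledgements}
\begin{itemize}
\item Theorem \ref{main0} with exponent $k/2$ and Theorem \ref{main} are due to Iyer \cite{Iyer}. Taking differences to produce cancellation, and absorbing integer weights into the radicals, are ideas already used in \cite{Qian,Iyer}.

\item The interpolation in Lemma \ref{Hermite} goes back to Hermite \cite{Hermite}. Divided differences of fractional powers at repeated nodes, written as contour integrals, underlie the Pad\'e approximations of Rickert \cite{Rickert} and Bennett \cite{Bennett}. What we add is their application to this problem, with nodes chosen so that the only term of the wrong sign is an integer.

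\item In Section \ref{second}, the field, the pigeonhole step and the shift to positive coefficients come from \cite{Iyer}. Multiplying one small element by a basis of the field is a standard device for ideal lattices. Rounding in a basis of short vectors is a standard step in transference; see \cite[Chapter V]{Cassels} for that subject. Korsky \cite{Korsky} applied transference to this problem earlier, by way of the dual lattice.
\end{itemize}

\end{document}
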